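\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oN}{{\underline{N}}}
\newcommand{\cpN}{\mathbb{P}^N(\mathbb{C})}
\newcommand{\qcpN}{\mathbb{P}^N(\mathcal{T})}

\title{Free lattices from invariant projections in Toeplitz cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajac, Kaygun and Zieli\'nski glued a quantum complex projective space
from $N+1$ Toeplitz cubes, and proved that the kernels of the maps to
these cubes generate a free distributive lattice. We give a short proof
directly from the definition. For each non-empty proper set of indices,
we write down a projection that lies in all the corresponding kernels
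but not in the sum of the other ones. The proof needs no cocycle
condition, no extension theorem for multipullbacks, and no representation
theorem for lattices.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}

The space $\cpN$ is a union of $N+1$ closed polydiscs, one in each affine
chart. These polydiscs generate a free distributive lattice for a simple
reason: given any non-empty collection of them, one can write down a point
that belongs to these and to no others.

In \cite{HKZ}, Hajac, Kaygun and Zieli\'nski replaced the polydiscs by
tensor powers of the Toeplitz algebra $\T$, and showed that freeness
survives in the resulting quantum space~$\qcpN$. Their proof is much
longer than the classical one. Most of it is a Hopf-algebraic verification
of a cocycle condition, which allows one to extend an \emph{arbitrary}
compatible family from some of the cubes to all of them. Freeness is then
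deduced from an analysis of irreducible elements and Birkhoff's
Representation Theorem.

The purpose of this note is to give a proof as direct as the classical one.
The gluing maps twist the Toeplitz factors by the gauge action, so they
do nothing to gauge-invariant tensors. Such tensors can be glued by
inspection, and they suffice to detect freeness. The last section says
which ingredients come from earlier work.

\subsection{Main result}

We prove the main theorem of \cite{HKZ} in full.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\em For every $N$, the kernels of the component maps
$\pi_0,\ldots,\pi_N\colon C(\qcpN)\to\T^{\otimes N}$ are free generators
of a distributive lattice of ideals.}

\subsection{Notation and conventions}

As in \cite{HKZ}, we put $\oN:=\{0,\ldots,N\}$. For $N=0$ the lattice has
one element and there is nothing to prove, so we assume that $N\geq1$.
Tensor products are minimal C*-tensor products, with factors written in
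the increasing order of their labels. Ideals are closed and two-sided.
We order them by inclusion, so that the meet is the intersection and the
join is the sum. The opposite order is used in \cite{HKZ}, which makes no
difference because distributivity and freeness are self-dual. Statement
numbers in \cite{HKZ} refer to the arXiv version.

\section{Preliminaries}

\subsection{Free lattices and a test for freeness}

Generators $\lambda_0,\ldots,\lambda_N$ of a distributive lattice are
called \emph{free} if, for any elements $\mu_0,\ldots,\mu_N$ of any
distributive lattice, the assignment $\lambda_k\mapsto\mu_k$ extends to
a map preserving $\wedge$ and~$\vee$. The following test is classical
(see \cite[Sect.~II.2]{G}). We include its proof.

\begin{lemma}\label{test}
Generators $\lambda_0,\ldots,\lambda_N$ of a distributive lattice are
free if
\begin{equation}\label{indep}
\bigwedge_{k\in I}\lambda_k\;\not\leq\;\bigvee_{k\notin I}\lambda_k
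\qquad\text{for all}\quad\emptyset\neq I\subsetneq\oN.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ and $g$ be lattice polynomials with $f(\lambda)\leq g(\lambda)$.
Use the distributive laws to write
\[
f(x)=\bigvee_{I\in\mathcal I}\bigwedge_{k\in I}x_k,\qquad
g(x)=\bigwedge_{J\in\mathcal J}\bigvee_{k\in J}x_k,
\]
with all index sets non-empty. For $I\in\mathcal I$ and $J\in\mathcal J$,
we have $\bigwedge_{k\in I}\lambda_k\leq\bigvee_{k\in J}\lambda_k$,
so $I$ and $J$ have a common element $l$ by~\eqref{indep}. Hence
$\bigwedge_{k\in I}\mu_k\leq\mu_l\leq\bigvee_{k\in J}\mu_k$ for any
elements $\mu_k$ of a distributive lattice, and therefore
$f(\mu)\leq g(\mu)$. Thus the map $f(\lambda)\mapsto f(\mu)$ is well
defined. By construction, it preserves $\wedge$ and~$\vee$.
\end{proof}

The test applies to ideals of a C*-algebra, since they form a distributive
lattice. To recall why, take a positive $x\in J_1\cap(J_2+J_3)$. Sums of
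ideals are closed, so $x^{1/2}=a+b$ with $a\in J_2$ and $b\in J_3$. Then
$x=x^{1/2}a+x^{1/2}b\in(J_1\cap J_2)+(J_1\cap J_3)$.

\subsection{The classical covering as a model}

This example serves only as a guide. The polydisc $V_k\subset\cpN$ is the
zero set of the function
\[
h_k([x_0:\ldots:x_N]):=1-\frac{|x_k|^2}{\max_l|x_l|^2}\,.
\]
For $\emptyset\neq I\subsetneq\oN$, the product $\prod_{k\in I}h_k$
vanishes on every $V_k$ with $k\in I$. It equals $1$ at the point whose
coordinates are $0$ on $I$ and $1$ off~$I$, and this point lies in every
$V_k$ with $k\notin I$. Hence the vanishing ideals of the polydiscs
satisfy~\eqref{indep}. In the coordinates $z_k=x_k/x_i$ on $V_i$, we have
$h_i=0$ and $h_k=1-z_k\bar z_k$ for $k\neq i$. We will use the same
formulas in the Toeplitz cubes.

\section{The C*-algebra of $\qcpN$ in homogeneous labels}

The Toeplitz algebra $\T$ is the universal C*-algebra of an isometry~$z$.
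The symbol map $\sigma\colon\T\to C(S^1)$ sends $z$ to the unitary
$u\colon w\mapsto w$, and the gauge action of $S^1$ is given by
$\alpha_w(z)=wz$. The projection $p:=1-zz^*$ satisfies
\begin{equation}\label{p}
p\neq0,\qquad\sigma(p)=0,\qquad\alpha_w(p)=p.
\end{equation}

Take copies of $\T^{\otimes N}$ indexed by $\oN$, and call them
\emph{cubes}. We label the factors of the $i$th cube by
$\oN\setminus\{i\}$, like the coordinates $x_k/x_i$ on~$V_i$. For
$j\neq i$, define a $*$-homomorphism on the $i$th cube by
\[
\sigma^i_j\colon\T^{\otimes N}\longrightarrow
\T^{\otimes N-1}\otimes C(S^1),\qquad
\bigotimes_{k\neq i}t_k\longmapsto
\Big(\bigotimes_{k\neq i,j}t_k\Big)\otimes\sigma(t_j).
\]
The cubes are glued by the automorphism $\Psi$ of
$\T^{\otimes N-1}\otimes C(S^1)=C(S^1,\T^{\otimes N-1})$ given by
\begin{equation}\label{Psi}
(\Psi F)(w):=\alpha_{\bar w}^{\otimes N-1}\big(F(\bar w)\big).
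\end{equation}

\begin{dfn}[{\cite[Definition~2.2]{HKZ}}]\label{def}
The C*-algebra $C(\qcpN)$ consists of all
$b=(b_i)_i\in\prod_{i\in\oN}\T^{\otimes N}$ such that
\begin{equation}\label{glue}
\sigma^i_j(b_i)=\Psi\big(\sigma^j_i(b_j)\big)\qquad\text{for all}\quad i<j.
\end{equation}
Its component maps are $\pi_i(b):=b_i$.
\end{dfn}

Only the notation differs from \cite{HKZ}. There, the factors are numbered
by their positions $1,\ldots,N$, the map $\sigma_n$ applies $\sigma$ in
position~$n$, and $\chi_n$ moves $C(S^1)$ from the last position to
position~$n$. For $i<j$, this gives $\sigma^i_j=\chi_j^{-1}\sigma_j$ and
$\sigma^j_i=\chi_{i+1}^{-1}\sigma_{i+1}$. Also, \eqref{Psi} is the formula
$\Psi(t\otimes h)=t^{(0)}\otimes S(t^{(1)}h)$ of \cite{HKZ} evaluated
at~$w$. So \eqref{glue} is precisely their condition
$\sigma_j(b_i)=\chi_j\Psi\chi_{i+1}^{-1}\sigma_{i+1}(b_j)$.

\section{The kernels generate a free lattice}\label{proof}

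We now check \eqref{indep} for the ideals $\ker\pi_k$. Fix
$\emptyset\neq I\subsetneq\oN$, and define $e_k\in\T$ and scalars $c_k$ by
\[
(e_k,c_k):=\begin{cases}(p,0)&\text{if }k\in I,\\
(1,1)&\text{if }k\notin I.\end{cases}
\]
By \eqref{p}, each $e_k$ is gauge invariant and $\sigma(e_k)=c_k1$. Put
\[
p_I:=\Big(c_i\bigotimes_{k\neq i}e_k\Big)_{i\in\oN}.
\]

\begin{lemma}\label{in}
The tuple $p_I$ belongs to $C(\qcpN)$, and
$p_I\in\bigcap_{k\in I}\ker\pi_k$.
\end{lemma}

\begin{proof}
The map $\sigma^i_j$ sends the $i$th component of $p_I$ to
\[
c_ic_j\Big(\bigotimes_{k\neq i,j}e_k\Big)\otimes1.
\]
This expression is symmetric in $i$ and~$j$. It is a constant function
with a gauge-invariant value, so it is fixed by~$\Psi$. This
proves~\eqref{glue}. For $k\in I$, the $k$th component vanishes because
$c_k=0$.
\end{proof}

\begin{lemma}\label{out}
We have $p_I\notin\sum_{k\notin I}\ker\pi_k$.
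\end{lemma}

\begin{proof}
Choose $m\notin I$. Let $\varphi$ be the $*$-homomorphism on the $m$th
cube that is the identity on the factors labelled by $I$ and $\sigma$ on
the other factors. Then $\varphi(\pi_m(p_I))$ is a tensor product of
copies of $p$ and units, so it is not zero.

It remains to show that $\varphi(b_m)=0$ whenever $b\in\ker\pi_k$ and
$k\notin I$. This is clear if $k=m$. If $k\neq m$, then $b_k=0$,
condition~\eqref{glue} and the injectivity of $\Psi$ give
$\sigma^m_k(b_m)=0$. As $\varphi$ applies $\sigma$ to the factor
labelled~$k$, it factors through $\sigma^m_k$, so $\varphi(b_m)=0$.
\end{proof}

Lemmas~\ref{in} and~\ref{out} establish \eqref{indep} for
$\lambda_k=\ker\pi_k$. By Lemma~\ref{test}, we have proved:

\begin{thm}[{\cite[Theorem~3.5]{HKZ}}]\label{main}
For every $N$, the kernels of the component maps
$\pi_0,\ldots,\pi_N\colon C(\qcpN)\to\T^{\otimes N}$ are free generators
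of a distributive lattice of ideals.
\end{thm}

\section{Other approaches and other gluings}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Earlier work}

The closest argument, and the only earlier proof of the theorem known to
us, is that of \cite{HKZ}. The map $\varphi$ and its use in
Lemma~\ref{out} are taken from the end of the proof of
\cite[Lemma~3.4]{HKZ}, where the map is called~$\sigma^m_I$. There it is
evaluated on a tensor with compact entries in the factors labelled by~$I$
and non-compact entries elsewhere. That tensor is extended to an element
of $C(\qcpN)$ by a theorem of Calow and Matthes \cite[Prop.~9]{CM}, whose
hypothesis is the cocycle condition verified in \cite[Lemma~3.2]{HKZ}.

We make two changes. First, with the entries $p$ and $1$ the extension is
given by a formula, so Lemma~\ref{in} replaces both the extension theorem
and the cocycle computation. Second, we compare the intersection over $I$
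directly with the sum over its complement. This removes the study of
inclusions among intersections, the reductions concerning irreducibility,
and Birkhoff's theorem.

The projections themselves are not new. Hajac, Nest, Pask, Sims and
Zieli\'nski \cite{HNPSZ} identified $C(\qcpN)$ with the $U(1)$-invariant
part of a quantum-sphere algebra generated by isometries
$\mathbf s_0,\ldots,\mathbf s_N$. Products of the projections
$1-\mathbf s_k\mathbf s_k^*$ occur in their work, and our $p_I$ is such a
product written in the cubes. Their identification offers another way to
obtain Lemma~\ref{in}, at the cost of constructing the sphere and comparing
two multipullbacks. Tensor products of $p$ and $1$ also occur in Sheu's
study of projective modules \cite{S}, along with composition series of
$\T^{\otimes n}$ and of the sphere algebras whose subquotients split into
summands indexed by sets of coordinates.

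\subsection{Surjectivity of the component maps}

The cocycle condition is also used in \cite{HKZ} to show that the maps
$\pi_i$ are onto, so that they form a covering. This too can be checked
directly, by writing the elements $\mathbf s_k\mathbf s_m^*$ of
\cite{HNPSZ} in the cubes. Let $z^i_k$ be the copy of $z$ in the factor
labelled $k$ of the $i$th cube, and put $z^i_i:=1$ and $v:=1\otimes u$.
Then
\[
\Psi\big(\sigma^j_i(z^j_k)\big)=\sigma^i_j(z^i_k)\,v^*
\qquad\text{for all}\quad i<j,\quad k\in\oN.
\]
Indeed, for $k\neq i,j$ this follows from $\alpha_{\bar w}(z)=\bar wz$,
for $k=i$ it reads $\Psi(v)=v^*$, and for $k=j$ it reads $1=vv^*$. Since
$v$ is unitary, the tuple $\big(z^i_k(z^i_m)^*\big)_{i\in\oN}$ satisfies
\eqref{glue} for all $k$ and~$m$. Its $m$th component is~$z^m_k$. These
elements generate the $m$th cube, so $\pi_m$ is onto.

\subsection{Gluings that violate the cocycle condition}

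Section~\ref{proof} uses only that $\Psi$ is an automorphism fixing
$e\otimes1$ whenever $e$ is a tensor product of copies of $p$ and~$1$.
Hence Theorem~\ref{main} remains true if, for each pair $i<j$ separately,
we replace $\Psi$ by any automorphism with this property.

For example, take $N=2$ and, for the pair $(0,1)$ only, replace $\Psi$ by
$R\circ\Psi$, where $(RF)(w):=F(-w)$. For $b$ in the new multipullback and
$x\in(S^1)^3$, let $f_i(x)$ be the value on $b_i$ of the character
$z^i_k\mapsto x_k/x_i$. The gluing conditions give
\[
f_0=f_2=f_1,\qquad f_0(x_0,x_1,x_2)=f_1(x_0,-x_1,x_2).
\]
Thus $f_0$ is even in $x_1$, so $z^0_1$ is not in the image of~$\pi_0$.
The cocycle condition would force all component maps to be onto
(\cite[Prop.~9]{CM}, see also \cite[Theorem~1]{HZ}), so it fails here.
The kernels are nevertheless free generators. In particular, our proof
does not rely on that condition even implicitly.

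\end{document}
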